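\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\BMO}{\mathrm{BMO}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Q}[Th]{Question}
\begin{document}
\title[Contractible linear groups]
{Contractible linear groups of Banach and quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and $\GL(X)$ its group of automorphisms with
the norm topology. We prove that $\GL(X)$ is contractible if (1) $X$ is
isomorphic to its $\ell_q$-sum or its $c_0$-sum and (2) the operators
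through which the identity factors are norm dense. This gives Kuiper's
theorem for $H^\infty$, $H^1$, $\BMO$, $L_p(L_1)$ and spaces of
Lipschitz functions. We also prove that $\GL(\ell_p)$ and $\GL(L_p)$ are
contractible for $0<p<1$. For $\ell_p$ this answers a question recorded
by Schr\"oder.
\end{abstract}
\maketitle

\section{Introduction}
The group $\GL(X)$ of invertible operators on a Banach space $X$ is the
structure group of the vector bundles with fibre $X$, so its homotopy
type is a basic invariant of $X$. Kuiper~\cite{Kuiper} proved that it is
contractible when $X$ is an infinite-dimensional Hilbert space. Spaces
with this property are now called \textit{Kuiper spaces}. Not all
infinite-dimensional spaces have it: Douady~\cite{Douady} found spaces,
such as $\ell_p\oplus\ell_q$ with $p\neq q$, whose linear group is
disconnected.

The standard way to recognize a Kuiper space is the criterion of
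Mityagin~\cite{Mityagin}, which refines the method of
Neubauer~\cite{Neubauer}. It has two hypotheses. The first is that $X$
decomposes into infinitely many copies of itself. The second, the
\textit{smallness of operator blocks}, is that all members of a given
compact family of operators have a common small off-diagonal block
between two copies of $X$ (see \S4.2). The known Kuiper spaces include
$c_0$, $\ell_p$ and $L_p$ for $1\leq p\leq\infty$, $C[0,1]$, the Schatten
classes and various von Neumann algebras; see the survey of
Schr\"oder~\cite[\S2]{Schroder}. Further examples are the reflexive
noncommutative $L_p$-spaces treated by Ferleger and Sukochev~\cite{FS},
and the Besov and Lebesgue--Bochner spaces treated by Pliev, Sukochev and
Tomskova~\cite{PST}, among them $L_p(L_q)$ and $L_1(L_q)$ for
$1<p,q<\infty$.

The second hypothesis is the hard one to verify. Here we replace it by a
condition on single operators which involves no estimate. Call an
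operator $T$ \textit{large} if the identity factors through it, that is,
if $VTU=I$ for some $U,V$ in the algebra $\B(X)$ of bounded operators.
Our main theorem is the following.

\begin{Th}\label{main}
Let $X\neq0$ be a real or complex Banach space which is isomorphic to
$c_0(X)$ or to $\ell_q(X)$ for some $1\leq q\leq\infty$. Assume that the
large operators are dense in $\B(X)$. Then $\GL(X)$ is contractible, and
it is homeomorphic to a Hilbert space.
\end{Th}

The proof is given in \S3.2. Smallness of operator blocks implies the
density assumption (Proposition~\ref{blocks}), and the first assumption
cannot be weakened to $X\cong X\oplus X$ (Example~\ref{douady}).

A space has the \textit{primary factorization property} if, for every
operator $T$ on it, $T$ or $I-T$ is large. This property is the usual
route to proving that a space is primary, and it is known for many spaces
(see \cite{AK}). It implies the density assumption, so that results of
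this kind now have a topological consequence.

\begin{Cor}\label{main cor1}
A Banach space which has the primary factorization property and is
isomorphic to its $c_0$-sum or to one of its $\ell_q$-sums is a Kuiper
space. In particular, the Hardy space $H^1$ and the spaces $L_p(L_1)$,
$1<p<\infty$, are Kuiper spaces.
\end{Cor}

Density can also be checked when no dichotomy between $T$ and $I-T$ is
available. In \S5 we do this for a wide class of dual spaces.

\begin{Cor}\label{main cor2}
If $Z$ is a separable Banach space with the bounded approximation
property, then $\ell_\infty(Z^*)$ is a Kuiper space. In particular,
$H^\infty$ of the disc and $\BMO$ are Kuiper spaces, and so is the
Lipschitz space $\Lip_0(E)$ for every separable real Banach space $E$
with the bounded approximation property.
\end{Cor}

To our knowledge the examples in these corollaries are new, apart from
$\Lip_0(\mathbb R)\cong L_\infty$.

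The argument does not use local convexity until its last step. For
$0<p<1$, Cuellar showed that the homotopy groups of $\GL(\ell_p)$ vanish,
and Schr\"oder~\cite[\S2]{Schroder}, reporting this, records as open the
question whether the group is contractible. In \S6 we answer it and treat
$L_p$ as well.

\begin{Th}\label{quasi}
For $0<p<1$, the groups $\GL(\ell_p)$ and $\GL(L_p[0,1])$ are
homeomorphic to the Hilbert space of weight $2^{\aleph_0}$. In particular
they are contractible.
\end{Th}

All these results rest on a stability theorem for the groups $\GL_n(A)$
over a properly infinite algebra $A$ (Theorem~\ref{stability}). It extends
the theorems of Cuntz~\cite{Cuntz} and Zhang~\cite{Zhang} on purely
infinite simple $C^*$-algebras; for the relation between pure infiniteness
and the primary factorization property see \cite{AHK}. As in the theory of
stable rank \cite{CL,Rieffel}, we let $\GL_n(A)$ act on unimodular
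columns. The main work, done in \S3, is to contract a space of such
columns. For this we use general position, in the manner of homological
stability \cite{vdK}, and a covering construction of the kind found in
Uspenskij's selection theorem~\cite{Uspenskij}.

\section{Preliminaries}
\subsection{Basic terminology}
Scalars are real or complex, and $\cong$ denotes linear isomorphism. For
$0<p\leq1$, a \textit{$p$-Banach space} is a complete quasi-normed space
with $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. A \textit{$p$-Banach algebra} is a
$p$-Banach space which is a unital algebra with $\|ab\|\leq\|a\|\|b\|$.
If $X$ is a $p$-Banach space, then $\B(X)$ is a $p$-Banach algebra. The
case $p<1$ is needed only in \S6.

Let $A$ be a $p$-Banach algebra. By the Neumann series, the group
$\GL_n(A)$ is open in the space of $n\times n$ matrices, and inversion is
continuous. An $n\times k$ matrix $\Phi$ over $A$ is \textit{left
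invertible} if $L\Phi=1_k$ for some $k\times n$ matrix $L$. Such matrices
form an open set, since $L\Phi'$ is invertible for $\Phi'$ near $\Phi$. A
product of left invertible matrices is left invertible.

The algebra $A$ is \textit{properly infinite} if there is a left
invertible $1\times2$ matrix $(s_1,s_2)$ over $A$. For example, $\B(X)$ is
properly infinite if $X\cong X\oplus X$.

A nonempty space is \textit{weakly contractible} if every continuous map
of a compact polyhedron into it is null-homotopic.

\subsection{Preliminaries on large elements}
\begin{Def}
An element $a$ of a $p$-Banach algebra $A$ is \textit{large} if $bac=1$
for some $b,c\in A$. We say that $A$ satisfies \textit{condition} (D) if
its large elements are dense.
\end{Def}

We shall often use that $a$ is large as soon as some product $bac$ is.

\begin{Lem}\label{sources}
For a Banach space $X$, each of the following implies that $\B(X)$
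satisfies {\rm (D)}:
\begin{itemize}
\item[(i)] $X$ has the primary factorization property.
\item[(ii)] $X$ is the complexification of a real space with that property.
\item[(iii)] $X$ has an unconditional basis $(e_n)$ such that every
operator $T$ with $\inf_n|e_n^*(Te_n)|>0$ is large.
\end{itemize}
\end{Lem}

\begin{proof}
(i) If $V(S+T)U=I$, then $VSU$ or $VTU=I-VSU$ is large. Thus a sum of two
operators can be large only if one of them is (cf.~\cite{DJ}). Since
nonzero multiples of $I$ are large, for each $T$ there is at most one
scalar $\lambda$ for which $T+\lambda I$ is not large.

(ii) Consider $S+iT$, where $S,T$ are real operators. By (i), after a
small perturbation we have $VSU=I$ with real $U,V$. Put $R=VTU$. By the
proof of (i), there are real $\lambda$ arbitrarily close to $1$ for which
\[
\lambda^2I+R^2=V(\lambda S+iT)U(\lambda I-iR)
\]
is large. For these $\lambda$, the operator $\lambda S+iT$ is large.

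(iii) Given $T$ and $\varepsilon>0$, add a diagonal operator with suitable
entries $\pm\varepsilon$, so that all diagonal entries get modulus at least
$\varepsilon$. The norm of this perturbation is at most $\varepsilon$ times
the unconditional constant.
\end{proof}

Recall Pe\l czy\'nski's decomposition argument: if $W=\ell_q(X)$ is
isomorphic to a complemented subspace of $X$, say $X\cong W\oplus Y$, then
\[
X\cong W\oplus W\oplus Y\cong W\oplus X\cong W.
\]
Lemma~\ref{sources} and the next example reduce Corollary~\ref{main cor1}
to Theorem~\ref{main}.

\begin{Ex}\label{hardy}
The real dyadic Hardy space $H^1$ has the primary factorization property
(Lechner and Speckhofer~\cite{LS}; see also M\"uller~\cite{Muller}). The
Haar functions supported in $[2^{-n},2^{-n+1})$ span a copy of $H^1$ for
each $n\geq1$. Together these copies span a complemented subspace
isomorphic to $\ell_1(H^1)$, so $H^1\cong\ell_1(H^1)$. By Maurey's
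theorem~\cite{Maurey}, the Hardy space $H^1$ of the disc is isomorphic to
the complexification of the dyadic space.

For $1<p<\infty$, the space $L_p(L_1)$ over $[0,1]^2$ has the primary
factorization property by A.~Acuaviva and P.~Acuaviva
\cite[Theorem 9.1]{AA}. It is clearly isomorphic to its $\ell_p$-sum.
\qed
\end{Ex}

\begin{Ex}
Let $1\leq p,q<\infty$. The bi-parameter Haar basis of the real mixed-norm
Hardy space $H^p(H^q)$ satisfies Lemma~\ref{sources}(iii), by Laustsen,
Lechner and M\"uller~\cite{LLM}. Splitting the outer variable as above
shows that $H^p(H^q)$ is isomorphic to its $\ell_p$-sum. Hence
Theorem~\ref{main} applies to it, also when $p=1$ or $q=1$.
\qed
\end{Ex}

\subsection{Weakly contractible open sets}
A weakly contractible metrizable Banach manifold is contractible
(Palais~\cite{Palais}). Infinite-dimensional Banach spaces of equal weight
are homeomorphic (Toru\'nczyk~\cite{Torunczyk}). Homotopy equivalent
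connected metrizable manifolds modelled on the same infinite-dimensional
Hilbert space are homeomorphic (Henderson and Schori~\cite{HS}). We use
these facts in the following combined form.

\begin{Th}\label{open sets}
A weakly contractible open subset of an infinite-dimensional Banach space
of weight $\tau$ is homeomorphic to the Hilbert space of weight $\tau$.
\qed
\end{Th}

\subsection{Basic properties of the linear group}
The first assumption of Theorem~\ref{main} enters only through the next
lemma. It is the well-known last step of Kuiper's proof
\cite{Kuiper,Mityagin}, and we recall the argument in the Appendix.

\begin{Lem}\label{swindle}
Let $X$ be a $p$-Banach space isomorphic to $c_0(X)$ or to $\ell_q(X)$,
where $0<q\leq\infty$. Then $X\cong X\oplus X$, and the map
$\GL(X)\to\GL(X\oplus X)$, $T\mapsto T\oplus I$, is null-homotopic.
\end{Lem}

\section{Proof of Theorem \ref{main}}
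Throughout this section, $A$ is a properly infinite $p$-Banach algebra
satisfying (D), and $n\geq2$ is fixed. \textit{Columns} and \textit{rows}
have $n$ entries from $A$.

\subsection{Preliminary lemmas for general position}
A \textit{frame} is a left invertible $n\times k$ matrix with $k\geq1$,
which we regard as a list of $k$ columns. A frame $\Phi$ is
\textit{extendable} if $(\Phi,v)$ is a frame for some column $v$. From
\S2.1 we have:
\begin{itemize}
\item[(F1)] The extendable frames with $k$ columns form an open set.
\item[(F2)] If $\Phi$ is a frame with $k$ columns and $M$ is a left
invertible $k\times l$ matrix, then $\Phi M$ is a frame. This applies to
scalar matrices of rank $l$; in particular, columns may be permuted or
deleted.
\end{itemize}
Let $F\subset A^n$ be the set of extendable frames with one column. It
contains the last standard column $e_n$, because $n\geq2$, and it is
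invariant under $\GL_n(A)$.

\begin{Lem}\label{segment}
If $(v,w)$ is a frame, then $(1-t)v+tw\in F$ for $0\leq t\leq1$.
\end{Lem}

\begin{proof}
Apply (F2) to the invertible matrix
$M=\left(\begin{smallmatrix}1-t&-t\\ t&1-t\end{smallmatrix}\right)$.
\end{proof}

Condition (D) is used only in the next lemma.

\begin{Lem}\label{rows}
Let $r_1,\dots,r_m$ be rows and $v_1,\dots,v_m$ columns with $r_iv_i=1$ for
each $i$. Then there is a column $u$ such that all the elements
$r_1u,\dots,r_mu$ are left invertible in $A$.
\end{Lem}

\begin{proof}
For $m=1$, take $u=v_1$. Let $m\geq2$, and suppose by induction that
$r_iu$ is left invertible for $i<m$. By (D), there are arbitrarily small
$z\in A$ for which $r_mu+z$ is large. Put $u'=u+v_mz$. If $z$ is small
enough, then $r_iu'$ is still left invertible for $i<m$. Since
$r_mu'=r_mu+z$, there are $b,c\in A$ with
\[
b\,r_mu'c=1.
\]
This equation shows that both $r_mu'c$ and $c$ are left invertible. For
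$i<m$, the element $r_iu'c$ is therefore a product of two left invertible
elements. Thus the column $u'c$ has the required property.
\end{proof}

\begin{Lem}[general position]\label{general}
For any extendable frames $\Phi_1,\dots,\Phi_m$, there is a column $w$
such that each $(\Phi_i,w)$ is an extendable frame.
\end{Lem}

\begin{proof}
Choose $v_i$ such that $(\Phi_i,v_i)$ is a frame. Split a left inverse of
this frame into its last row $r_i$ and the remaining rows $L_i$. Then
\[
L_i\Phi_i=1,\qquad r_i\Phi_i=0,\qquad r_iv_i=1.
\]
Lemma~\ref{rows} gives a column $u$ and elements $b_i$ with $b_ir_iu=1$.
The matrix
\[
\begin{pmatrix}L_i\\ b_ir_i\end{pmatrix}(\Phi_i,u)
=\begin{pmatrix}1&L_iu\\ 0&1\end{pmatrix}
\]
is invertible, so $(\Phi_i,u)$ is a frame. Let $(s_1,s_2)$ be a left
invertible $1\times2$ matrix. By (F2),
\[
(\Phi_i,us_1,us_2)=(\Phi_i,u)\begin{pmatrix}1&0&0\\ 0&s_1&s_2\end{pmatrix}
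\]
is a frame. Hence we may take $w=us_1$.
\end{proof}

\subsection{Proof of the stability theorem}
We prove the following statement, from which Theorem~\ref{main} will
follow at once.

\begin{Th}\label{stability}
Let $A$ be a properly infinite $p$-Banach algebra satisfying {\rm (D)}.
Then for every $n\geq2$ the inclusion $\GL_{n-1}(A)\to\GL_n(A)$,
$g\mapsto g\oplus1$, is a weak homotopy equivalence.
\end{Th}

Lemma~\ref{general} gives no bound for the left inverses, so we cannot
simply apply it to a finite net in a compact family of frames. The next
lemma avoids the need for bounds by letting the new column vary.

\begin{Lem}[main lemma]\label{main lemma}
Let $P$ be a compact polyhedron and $v\colon P\to F$ a continuous map.
There are a continuous map $w\colon P\to A^n$ and a column $w_*$ such
that, for every $x\in P$,
\begin{itemize}
\item[(i)] $(v(x),w(x))$ is a frame, and
\item[(ii)] $(w(x),w_*)$ is a frame.
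\end{itemize}
\end{Lem}

\begin{proof}[Proof of ``Lemma \ref{main lemma} $\Rightarrow$ Theorem
\ref{stability}'']
By Lemma~\ref{segment}, the linear homotopies from $v$ to $w$ and from $w$
to $w_*$ stay in $F$. Hence $F$ is weakly contractible.

Consider $\pi\colon\GL_n(A)\to F$, $\pi(g)=ge_n$. Let $v_0\in F$, and let
$f$ be a row with $fv_0=1$. For $u$ near $v_0$, the matrix
\[
\sigma(u)=1_n+(u-v_0)f
\]
is invertible and sends $v_0$ to $u$. So the orbits of $\GL_n(A)$ in $F$
are open. As $F$ is connected, there is only one orbit, and $v_0=g_0e_n$
for some $g_0$. Then $u\mapsto\sigma(u)g_0$ is a continuous section of
$\pi$ near $v_0$. It follows that $\pi$ is a locally trivial bundle whose
fibre is the stabilizer of $e_n$, namely
\[
H=\left\{\begin{pmatrix}g&0\\ r&1\end{pmatrix};\
g\in\GL_{n-1}(A),\ r\in A^{n-1}\right\}.
\]
By the exact homotopy sequence, $H\to\GL_n(A)$ is a weak homotopy
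equivalence. Finally, $H$ deformation retracts onto $\GL_{n-1}(A)$ by
shrinking $r$ to $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main lemma}]
Let $d=\dim P$. We first construct finite indexed families
$\CC_0,\dots,\CC_d$ of closed subsets of $P$, and a column $w_C$ for each
member $C$ of each family. By a \textit{chain at} $x\in P$ we mean a list
$(C_1,\dots,C_k)$, possibly empty, such that $x\in C_i\in\CC_{j_i}$ for
each $i$, where $j_1<\dots<j_k$. We require:
\begin{itemize}
\item[(1)] For each $j$, the interiors of the members of $\CC_j$ cover $P$.
\item[(2)] If $(C_1,\dots,C_k)$ is a chain at $x$, then
$(v(x),w_{C_1},\dots,w_{C_k})$ is an extendable frame.
\end{itemize}
For the empty chain, (2) says that $v(x)\in F$.

Let $0\leq j\leq d$, and suppose that the families $\CC_i$ with $i<j$ have
been constructed. Call a chain \textit{old} if its members come from these
families. Fix $x\in P$. There are only finitely many old chains at $x$. By
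(2) and Lemma~\ref{general}, there is a column $w_x$ such that
$(v(x),w_{C_1},\dots,w_{C_k},w_x)$ is an extendable frame for each of
them. Using (F1), choose a closed neighborhood $C_x$ of $x$ so small that
\begin{itemize}
\item[(3)] $(v(y),w_{C_1},\dots,w_{C_k},w_x)$ is an extendable frame for
every $y\in C_x$ and every old chain $(C_1,\dots,C_k)$ at $x$;
\item[(4)] $C_x$ misses every member of $\CC_0,\dots,\CC_{j-1}$ which does
not contain $x$.
\end{itemize}
Condition (4) can be met because these members are closed and finite in
number. Let $\CC_j$ consist of finitely many of the sets $C_x$ whose
interiors cover $P$, and put $w_{C_x}=w_x$. By (4), an old chain at a point
$y\in C_x$ is also a chain at $x$. So (3) gives (2) for all chains ending
in $\CC_j$, and the induction is complete.

Next we define $w$. By (1) and Lebesgue's covering lemma, $P$ has a
triangulation $K$ so fine that, for each $j$, every closed vertex star of
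the barycentric subdivision $\Sd K$ lies in a member of $\CC_j$. For a
$j$-simplex $\tau$ of $K$ with barycenter $b_\tau$, choose
\begin{itemize}
\item[(5)] $C(\tau)\in\CC_j$ containing the closed star of $b_\tau$ in
$\Sd K$.
\end{itemize}
Let $w\colon P\to A^n$ be the map which is affine on each simplex of
$\Sd K$ and satisfies $w(b_\tau)=w_{C(\tau)}$. It is continuous.

Let $x\in P$, and let $b_{\tau_1},\dots,b_{\tau_k}$ be the vertices of the
smallest simplex of $\Sd K$ containing $x$, ordered so that
$\dim\tau_1<\dots<\dim\tau_k$. Put
\[
\Phi_x=(w_{C(\tau_1)},\dots,w_{C(\tau_k)}).
\]
By (5), $(C(\tau_1),\dots,C(\tau_k))$ is a chain at $x$. Hence:
\begin{itemize}
\item[(6)] $(v(x),\Phi_x)$ is a frame, by (2);
\item[(7)] $w(x)=\Phi_x\lambda$, where $\lambda\neq0$ is the scalar vector
of the barycentric coordinates of $x$.
\end{itemize}
Now (i) follows from (6), (7) and (F2).

By (6) and (F2), each $\Phi_x$ is an extendable frame. Only finitely many
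matrices $\Phi_x$ occur, at most one for each simplex of $\Sd K$. So
Lemma~\ref{general} gives a single column $w_*$ such that $(\Phi_x,w_*)$
is a frame for every $x$. Together with (7) and (F2), this gives (ii).
\end{proof}

\begin{Cor}\label{weak}
Let $X$ be a $p$-Banach space isomorphic to $c_0(X)$ or to $\ell_q(X)$,
where $0<q\leq\infty$. If $\B(X)$ satisfies {\rm (D)}, then $\GL(X)$ is
weakly contractible.
\end{Cor}

\begin{proof}
By Lemma~\ref{swindle}, $\B(X)$ is properly infinite and the inclusion of
$\GL(X)$ into $\GL_2(\B(X))=\GL(X\oplus X)$ is null-homotopic. By
Theorem~\ref{stability}, this inclusion is a weak homotopy equivalence.
\end{proof}

In the situation of Theorem~\ref{main}, $\GL(X)$ is open in the
infinite-dimensional Banach space $\B(X)$. Thus Corollary~\ref{weak} and
Theorem~\ref{open sets} prove Theorem~\ref{main}.

\section{Remarks on Theorem \ref{main}}
\subsection{The role of the infinite sum}
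If $X$ is only isomorphic to its square, Theorem~\ref{stability} still
identifies the homotopy groups of $\GL(X)$ with the stable ones, that is,
with the topological $K$-groups of $\B(X)$.

\begin{Cor}
Let $X\cong X\oplus X$ be a complex Banach space such that $\B(X)$
satisfies {\rm (D)}. Then $\pi_k(\GL(X))$ is isomorphic to $K_1(\B(X))$
for even $k$ and to $K_0(\B(X))$ for odd $k$. Thus $X$ is a Kuiper space
if and only if these two groups vanish.
\qed
\end{Cor}

They need not vanish, as the following lemma will show.

\begin{Lem}\label{sums}
If $\B(X)$ and $\B(Y)$ satisfy {\rm (D)}, then so does $\B(X\oplus Y)$.
\end{Lem}

\begin{proof}
Let $T=(T_{ij})$ act on $X\oplus Y$. Perturb $T_{11}$ so that $VT_{11}U=I$
for some $U,V$. Then perturb $T_{22}$ so that $S=T_{22}-T_{21}UVT_{12}$ is
large. Elementary row and column operations transform
$(V\oplus I)T(U\oplus I)$ into the large operator $I\oplus S$.
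\end{proof}

\begin{Ex}\label{douady}
Let $1\leq p<q<\infty$ and $X=\ell_p\oplus\ell_q$. Both summands have the
primary factorization property, since every noncompact operator on either
of them is large. So $\B(X)$ satisfies (D) by Lemma~\ref{sums}. Moreover
$X\cong X\oplus X$. Yet $\GL(X)$ is disconnected by Douady's theorem
\cite{Douady}; see also \cite[\S2]{Schroder}.
\qed
\end{Ex}

\subsection{Comparison with smallness of operator blocks}
Mityagin's second hypothesis reads as follows. For every $\varepsilon>0$
and every compact set $\mathcal T\subset\B(X)$, there are projections
$Q_1,Q_2$ with $Q_1Q_2=Q_2Q_1=0$ and $Q_1X\cong Q_2X\cong X$, such that
$\|Q_1TQ_2\|\leq\varepsilon$ for all $T\in\mathcal T$.

\begin{Prop}\label{blocks}
If this holds for all one-point sets $\mathcal T$, then $\B(X)$ satisfies
{\rm (D)}.
\end{Prop}

\begin{proof}
Take $Q_1,Q_2$ for $\{T\}$ and $\varepsilon$, and an isomorphism
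$J\colon Q_2X\to Q_1X$. For $\delta>0$, put $T'=T-Q_1TQ_2+\delta JQ_2$.
Then $Q_1T'Q_2=\delta JQ_2$ is large, hence so is $T'$. For small $\delta$
we have $\|T'-T\|\leq2\varepsilon$.
\end{proof}

We have not been able to decide whether the density assumption in
Theorem~\ref{main} is needed.

\begin{Q}
Let $X$ be a Banach space isomorphic to $c_0(X)$ or to $\ell_q(X)$. Does
$\B(X)$ satisfy (D)? Is $X$ a Kuiper space?
\end{Q}

\section{Linear groups of dual spaces}
We now verify (D) for the spaces in Corollary~\ref{main cor2}. Splitting a
dual space into finite-dimensional pieces inside its $\ell_\infty$-sum is
an idea from Bourgain's proof that $H^\infty$ is primary~\cite{Bourgain}.
For (D), no information on the pieces is required.

\begin{Prop}\label{dual}
Let $Z$ be a separable Banach space with the bounded approximation
property, and let $X=\ell_\infty(Z^*)$. Then $\B(X)$ satisfies {\rm (D)}.
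\end{Prop}

\begin{proof}
Put $Y=Z^*$. By taking adjoints we obtain finite rank operators $S_n$ on
$Y$ and $C\geq1$ such that $\|S_n\|\leq C$ and $S_ny\to y$ weak$^*$ for
every $y\in Y$. Let $P_k\colon X\to Y$ be the $k$th coordinate map. For
$M\subset\N$, let $X_M$ be the space of those $x\in X$ which are supported
in $M$. Fix a bijection $(i,n)\mapsto j(i,n)$ from $\N\times\N$ onto $\N$,
with inverse $j\mapsto(i(j),n(j))$.

Let $T\in\B(X)$ and $\varepsilon>0$. We choose indices $m_j,k_j,l_j$ and
infinite sets $\N=M_0\supset M_1\supset\cdots$ by induction. Writing
\begin{align*}
R_j&=S_{n(j)}(P_{k_j}-P_{l_j})T,\\
G_j&=\{x\in X_{\{m_1,\dots,m_j\}}\,;\,x_{m_h}\in S_{n(h)}Y
\text{ for }h\leq j\},
\end{align*}
we require:
\begin{itemize}
\item[(a)] $m_j\in M_{j-1}\setminus M_j$, and $k_1,l_1,\dots,k_j,l_j$ are
distinct;
\item[(b)] $\|R_j|_{G_j}\|\leq\varepsilon$;
\item[(c)] $\|R_j|_{X_{M_j}}\|\leq\varepsilon$.
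\end{itemize}

At step $j$, take any $m_j\in M_{j-1}$. The operators
$S_{n(j)}P_kT|_{G_j}$, $k\in\N$, form a bounded sequence in a
finite-dimensional space. So two of them, with distinct indices $k_j,l_j$
different from all earlier $k_h,l_h$, are within $\varepsilon$ of each
other. This gives (b). Now split $M_{j-1}\setminus\{m_j\}$ into infinitely
many disjoint infinite sets $N_r$. A finite sum of disjointly supported
unit vectors of $X$ has norm one. Hence
$\sum_r\|\varphi|_{X_{N_r}}\|\leq\|\varphi\|$ for each $\varphi\in X^*$.
Since $R_j$ has finite rank, it follows that $\|R_j|_{X_{N_r}}\|\to0$. Take
$M_j=N_r$ with $r$ large enough for (c).

Define $U,U'\in\B(X)$ by
\[
(Ux)_{m_j}=S_{n(j)}x_{i(j)},\qquad (U'x)_{k_j}=x_{i(j)},
\]
all other coordinates being zero. Using weak$^*$ limits along a fixed free
ultrafilter on $\N$, define $V,V'\in\B(X)$ by
\[
(Vx)_i=\lim_nS_n(x_{k_{j(i,n)}}-x_{l_{j(i,n)}}),\qquad
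(V'x)_i=\lim_nx_{m_{j(i,n)}}.
\]
By (a) and the choice of the $S_n$,
\[
VU'=V'U=I,\qquad \|U\|\leq C,\qquad \|U'V'\|\leq1.
\]

Let $\|x\|\leq1$. For each $j$, the vector $Ux$ is the sum of an element
of $G_j$ and an element of $X_{M_j}$, both of norm at most $C$. So
$\|R_jUx\|\leq2C\varepsilon$ by (b) and (c). Since
$(VTUx)_i=\lim_nR_{j(i,n)}Ux$, we get $\|VTU\|\leq2C\varepsilon$. Therefore
\[
V(T+3C\varepsilon\,U'V')U=VTU+3C\varepsilon I
\]
is invertible. Thus $T$ is within $3C\varepsilon$ of a large operator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor2}]
The space $\ell_\infty(Z^*)$ is isomorphic to its $\ell_\infty$-sum, so
Proposition~\ref{dual} and Theorem~\ref{main} give the first assertion. It
remains to see that each of the listed spaces is isomorphic to its
$\ell_\infty$-sum and has a separable predual with the bounded
approximation property.

For $H^\infty$, the isomorphism is a theorem of Wojtaszczyk
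\cite[\S III.E]{Wojtaszczyk}. The Fej\'er means provide the approximation
on the predual $L_1/H^1_0$. The predual $H^1$ of $\BMO$ has a basis and is
isomorphic to its $\ell_1$-sum (Example~\ref{hardy}). Finally, $\Lip_0(E)$
is the dual of the separable Lipschitz-free space over $E$. That space has
the bounded approximation property when $E$ does, by Godefroy and
Kalton~\cite{GK}, and it is isomorphic to its $\ell_1$-sum, by
Kaufmann~\cite{Kaufmann}.
\end{proof}

\section{Generalization to non-locally convex spaces}
Fix $0<p<1$. Let $(\Omega,\lambda)$ be $\N$ with the counting measure or
$[0,1]$ with the Lebesgue measure, and let $X=L_p(\Omega)$. Then
$X\cong\ell_p(X)$. To prove Theorem~\ref{quasi} we verify (D), and then
show that $\B(X)$, though not locally convex, is homeomorphic to a Banach
space.

A \textit{kernel} is a Borel scalar function $k$ on $\Omega\times\Omega$
such that $k(s,\cdot)$ has countable support for every $s$. We identify
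$k$ and $k'$ if $k(s,\cdot)=k'(s,\cdot)$ for almost every $s$. For
$0<q\leq1$, put
\[
N_q(k)=\sup_{0<\lambda(B)<\infty}\frac1{\lambda(B)}
\int_\Omega\sum_{t\in B}|k(s,t)|^q\,d\lambda(s),
\]
where $B$ runs over Borel sets. The integrand is measurable by the
Lusin--Novikov theorem. Let $\CK_q$ be the vector space of kernels with
$N_q(k)<\infty$, with the metric $N_q(k-k')$. The space $\CK_1$ is a Banach
space, since an absolutely convergent series of kernels can be summed in
$\ell_1(\Omega)$ for almost every $s$.

A kernel $k\in\CK_p$ defines an operator $T_kf(s)=\sum_tk(s,t)f(t)$ on
$X$, and
\[
\|T_k\|^p=N_p(k).
\]
Here ``$\leq$'' follows from the subadditivity of $|\cdot|^p$. For
``$\geq$'', split $B$ into pieces $B_i$, which are points if $\Omega=\N$,
and the intersections of $B$ with the dyadic intervals of length $2^{-j}$
if $\Omega=[0,1]$. The function $\sum_i|T_k1_{B_i}|^p$ has integral at most
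$\|T_k\|^p\lambda(B)$. It equals $\sum_{t\in B}|k(s,t)|^p$ in the first
case, and tends to this sum almost everywhere as $j\to\infty$ in the
second. Now apply Fatou's lemma.

The following is obvious for $\ell_p$. For $L_p[0,1]$ it is Kalton's
representation theorem; the complex case follows from the real one by
taking real and imaginary parts.

\begin{Th}[Kalton~\cite{Kalton}]\label{kalton}
Every $T\in\B(X)$ equals $T_k$ for some $k\in\CK_p$.
\qed
\end{Th}

\begin{Lem}\label{Lp dense}
The algebra $\B(X)$ satisfies {\rm (D)}.
\end{Lem}

\begin{proof}
Let $T=T_k$ and $\varepsilon>0$. After adding to $T$ the operator of
multiplication by a suitable function with values $\pm\varepsilon$, we may
assume that $|k(s,s)|\geq\varepsilon$ for all $s$. We show that $T$ is then
large. Let $k'$ be equal to $k$ off the diagonal and to $0$ on it, and put
$\eta=\varepsilon^p/2$. We claim that there is a Borel set $B$ with
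\[
L_p(B)\cong X\quad\text{and}\quad N_p(k'1_{B\times B})\leq\eta.
\]

If $\Omega=\N$, the measures $\mu_t(E)=\sum_{s\in E}|k'(s,t)|^p$ are
uniformly bounded. By Rosenthal's lemma~\cite{Rosenthal}, there is an
infinite set $B$ with $\mu_t(B\setminus\{t\})\leq\eta$ for all $t\in B$.
This set satisfies the claim.

If $\Omega=[0,1]$, let $\Delta_j$ be the union of the squares $J\times J$,
where $J$ runs over the dyadic intervals of length $2^{-j}$. The measure
\[
\nu_j(E)=\int_\Omega\sum_{t\in E}1_{\Delta_j}(s,t)|k'(s,t)|^p\,d\lambda(s)
\]
is at most $N_p(k)\lambda$, so it has a density $h_j$. The sets $\Delta_j$
decrease to the diagonal, so $\nu_j(\Omega)\to0$ by dominated convergence.
Hence for some $j$ and some dyadic interval $J$ of length $2^{-j}$, the set
$B=J\cap\{h_j\leq\eta\}$ has positive measure. Since
$B\times B\subset\Delta_j$, it satisfies the claim.

The compression of $T$ to $L_p(B)$ now has the form $D+T'$, where $D$ is
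multiplication by $k(s,s)$ and $\|T'\|^p\leq\eta$. As
$\|D^{-1}T'\|^p\leq1/2$, this compression is invertible. So $T$ is large.
\end{proof}

\begin{Lem}\label{mazur}
The space $\B(X)$ is homeomorphic to $\CK_1$.
\end{Lem}

\begin{proof}
We apply the Mazur map to the values of the kernels. For a scalar $a$, let
$m(a)=|a|^{p-1}a$, with $m(0)=0$. Then $k\mapsto m\circ k$ is a bijection
of $\CK_p$ onto $\CK_1$, and $N_1(m\circ k)=N_p(k)$.

The functions $|a-b|^p$ and $|m(a)-m(b)|$ are continuous, are positively
homogeneous of degree $p$, and vanish exactly when $a=b$. By compactness of
the set $\{|a|^p+|b|^p=1\}$, for each $\varepsilon>0$ there is
$C_\varepsilon$ such that
\begin{align*}
|m(a)-m(b)|&\leq\varepsilon(|a|^p+|b|^p)+C_\varepsilon|a-b|^p,\\
|a-b|^p&\leq\varepsilon(|a|^p+|b|^p)+C_\varepsilon|m(a)-m(b)|
\end{align*}
for all $a,b$. Summing and integrating, we obtain
\begin{align*}
N_1(m\circ k-m\circ k')
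&\leq\varepsilon(N_p(k)+N_p(k'))+C_\varepsilon N_p(k-k'),\\
N_p(k-k')
&\leq\varepsilon(N_p(k)+N_p(k'))+C_\varepsilon N_1(m\circ k-m\circ k').
\end{align*}
So the bijection and its inverse are uniformly continuous on bounded sets.
By Theorem~\ref{kalton}, $\CK_p$ is homeomorphic to $\B(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
By Lemma~\ref{Lp dense} and Corollary~\ref{weak}, $\GL(X)$ is weakly
contractible. By Lemma~\ref{mazur}, it is homeomorphic to an open subset of
the Banach space $\CK_1$. This space has cardinality $2^{\aleph_0}$, and it
contains $2^{\aleph_0}$ diagonal $\{0,1\}$-valued kernels at mutual
distance one. So its weight is $2^{\aleph_0}$, and Theorem~\ref{open sets}
applies.
\end{proof}

\section*{Appendix. The stabilization map is null-homotopic}
We prove Lemma~\ref{swindle}. Let $W$ be the sum $c_0(X)$ or $\ell_q(X)$
which is isomorphic to $X$. Then $X\oplus X\cong X\oplus W\cong W\cong X$,
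and it suffices to contract the map $T\mapsto T\oplus I_W$ in
$\GL(X\oplus W)$.

For $0\leq t\leq1$, let $\rho_t$ be the scalar rotation of $X\oplus X$ by
the angle $\pi t/2$, and put
\[
R_t(T)=(T\oplus I)\,\rho_t\,(T^{-1}\oplus I)\,\rho_t^{-1}.
\]
Then $R_0(T)=I\oplus I$ and $R_1(T)=T\oplus T^{-1}$. The homotopy
\[
T\oplus R_t(T^{-1})\oplus R_t(T^{-1})\oplus\cdots
\]
joins $T\oplus I_W$ to $T\oplus T^{-1}\oplus T\oplus T^{-1}\oplus\cdots$,
and the homotopy
\[
R_{1-t}(T)\oplus R_{1-t}(T)\oplus\cdots
\]
joins the latter to the identity. Both consist of invertible operators and
are norm continuous in $(T,t)$, because $S\mapsto S\oplus S\oplus\cdots$ is
a bounded unital homomorphism on $\B(X\oplus X)$.
\qed

\begin{thebibliography}{99}
\bibitem{AA} A.~Acuaviva and P.~Acuaviva, \textit{Mathematical discovery
in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388.
\bibitem{AHK} A.~Acuaviva, B.~Horv\'ath and T.~Kania, \textit{Pure
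infiniteness and primary factorisation}, arXiv:2607.01467.
\bibitem{AK} A.~Acuaviva and T.~Kania, \textit{Primariness and the primary
factorisation property}, arXiv:2605.21711.
\bibitem{Bourgain} J.~Bourgain, \textit{On the primarity of
$H^\infty$-spaces}, Israel J. Math. \textbf{45} (1983).
\bibitem{CL} G.~Corach and A.~R.~Larotonda, \textit{Stable range in Banach
algebras}, J. Pure Appl. Algebra \textbf{32} (1984).
\bibitem{Cuntz} J.~Cuntz, \textit{$K$-theory for certain $C^*$-algebras},
Ann. of Math. \textbf{113} (1981).
\bibitem{DJ} D.~Dosev and W.~B.~Johnson, \textit{Commutators on
$\ell_\infty$}, Bull. Lond. Math. Soc. \textbf{42} (2010).
\bibitem{Douady} A.~Douady, \textit{Un espace de Banach dont le groupe
lin\'eaire n'est pas connexe}, Indag. Math. \textbf{27} (1965).
\bibitem{FS} S.~V.~Ferleger and F.~A.~Sukochev, \textit{On the
contractibility to a point of the linear groups of reflexive
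non-commutative $L_p$-spaces}, Math. Proc. Cambridge Philos. Soc.
\textbf{119} (1996).
\bibitem{GK} G.~Godefroy and N.~J.~Kalton, \textit{Lipschitz-free Banach
spaces}, Studia Math. \textbf{159} (2003).
\bibitem{HS} D.~W.~Henderson and R.~Schori, \textit{Topological
classification of infinite dimensional manifolds by homotopy type}, Bull.
Amer. Math. Soc. \textbf{76} (1970).
\bibitem{vdK} W.~van der Kallen, \textit{Homology stability for linear
groups}, Invent. Math. \textbf{60} (1980).
\bibitem{Kalton} N.~J.~Kalton, \textit{The endomorphisms of $L_p$
$(0\leq p\leq1)$}, Indiana Univ. Math. J. \textbf{27} (1978).
\bibitem{Kaufmann} P.~L.~Kaufmann, \textit{Products of Lipschitz-free
spaces and applications}, Studia Math. \textbf{226} (2015).
\bibitem{Kuiper} N.~H.~Kuiper, \textit{The homotopy type of the unitary
group of Hilbert space}, Topology \textbf{3} (1965).
\bibitem{LLM} N.~J.~Laustsen, R.~Lechner and P.~F.~X.~M\"uller,
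\textit{Factorization of the identity through operators with large
diagonal}, J. Funct. Anal. \textbf{275} (2018).
\bibitem{LS} R.~Lechner and T.~Speckhofer, \textit{Factorization in Haar
system Hardy spaces}, arXiv preprint (2023).
\bibitem{Maurey} B.~Maurey, \textit{Isomorphismes entre espaces $H_1$},
Acta Math. \textbf{145} (1980).
\bibitem{Mityagin} B.~S.~Mityagin, \textit{The homotopy structure of the
linear group of a Banach space}, Russian Math. Surveys \textbf{25} (1970),
no.~5, 59--103.
\bibitem{Muller} P.~F.~X.~M\"uller, \textit{On projections in $H^1$ and
BMO}, Studia Math. \textbf{89} (1988).
\bibitem{Neubauer} G.~Neubauer, \textit{Der Homotopietyp der
Automorphismengruppe in den R\"aumen $l_p$ und $c_0$}, Math. Ann.
\textbf{174} (1967).
\bibitem{Palais} R.~S.~Palais, \textit{Homotopy theory of infinite
dimensional manifolds}, Topology \textbf{5} (1966).
\bibitem{PST} M.~Pliev, F.~Sukochev and A.~Tomskova, \textit{The homotopy
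type of the linear group of Lebesgue--Bochner and Besov spaces}, J. Funct.
Anal. (2025).
\bibitem{Rieffel} M.~A.~Rieffel, \textit{The homotopy groups of the
unitary groups of non-commutative tori}, J. Operator Theory \textbf{17}
(1987).
\bibitem{Rosenthal} H.~P.~Rosenthal, \textit{On relatively disjoint
families of measures, with some applications to Banach space theory},
Studia Math. \textbf{37} (1970).
\bibitem{Schroder} H.~Schr\"oder, \textit{On the topology of the group of
invertible elements}, arXiv:math/9810069.
\bibitem{Torunczyk} H.~Toru\'nczyk, \textit{Characterizing Hilbert space
topology}, Fund. Math. \textbf{111} (1981); correction, ibid. \textbf{125}
(1985).
\bibitem{Uspenskij} V.~V.~Uspenskij, \textit{A selection theorem for
$C$-spaces}, Topology Appl. \textbf{85} (1998).
\bibitem{Wojtaszczyk} P.~Wojtaszczyk, \textit{Banach spaces for analysts},
Cambridge University Press, 1991.
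\bibitem{Zhang} S.~Zhang, \textit{On the homotopy type of the unitary
group and the Grassmann space of purely infinite simple $C^*$-algebras},
$K$-Theory \textbf{24} (2001).
\end{thebibliography}

\end{document}
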